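\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\IP}{\mathbb P}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\bG}{\mathbf G}
\newcommand{\eps}{\varepsilon}
\newcommand{\dK}{d_{\mathrm{Kol}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{A dimension-free Berry--Esseen theorem for the\\ empirical Gaussian Wasserstein distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the plug-in estimator of the squared Wasserstein distance between two Gaussian laws is within Kolmogorov distance $C/\sqrt n$ of a quadratic polynomial in independent normal variables, whose weights we identify. The constant is absolute. Nothing is assumed about the dimension, the ranks and spectra of the covariances, the ratio of the sample sizes, or the distance between the laws. The rate is optimal. As a consequence we obtain a necessary and sufficient condition for asymptotic normality.
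\end{abstract}

\section{Introduction}

Let $\IP=N(\mu,\Sigma)$ and $\IQ=N(\nu,\Xi)$ be Gaussian measures on a separable real Hilbert space of dimension $d\le\infty$. Their squared $2$-Wasserstein distance is \cite{Gel}
\begin{equation}\label{gw}
\mathcal{GW}=\|\mu-\nu\|^2+\tr\Sigma+\tr\Xi-2\tr\big[(\Sigma^{1/2}\Xi\Sigma^{1/2})^{1/2}\big].
\end{equation}
We observe independent samples of sizes $n+1\le m+1$ from $\IP$ and $\IQ$. Inserting the sample means and the unbiased sample covariances into \eqref{gw} gives an estimator $W$. The value $m=\infty$ stands for the one sample case, in which $\IQ$ is known.

Rippl, Munk and Sturm \cite[Theorems 2.1--2.3]{RMS} found the limit law of $W$ for fixed $d<\infty$ and fixed $\IP,\IQ$ with invertible covariances. It is normal at rate $\sqrt n$ if $\IP\ne\IQ$, and a quadratic form in normal variables at rate $n$ if $\IP=\IQ$. These theorems give no error bound. They do not apply when the laws are close to each other, when an eigenvalue is small, or when $d$ grows with $n$.

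\paragraph{A uniform limit law}
Theorem~\ref{main} replaces this distinction of cases by one inequality. For all $d,\IP,\IQ$ and $m\ge n$ there is a quadratic Gaussian polynomial $W^*$, with the mean and variance of $W$, such that
\[
\dK(W,W^*):=\sup_x|\Pr(W\le x)-\Pr(W^*\le x)|\le C/\sqrt n .
\]
No choice of quadratic polynomials achieves a better uniform rate (Proposition~\ref{sharp}). We deduce exactly when $W$ is asymptotically normal (Theorem~\ref{normal}). We also find the order of its variance in the cases listed in Theorem~\ref{var}.

\paragraph{Comparison to known results}
Limit theorems for Bures--Wasserstein barycenters are given in \cite{KSS,SP}, and finite sample error bounds for distances between covariance operators in \cite{Minh}. For $d$ proportional to $n$, Tiomoko and Couillet \cite{TC} construct a consistent estimator. The central limit theorem of Bai and Silverstein \cite{BS} applies to the covariance part of $W$ if, for instance, $m=\infty$, $\Sigma=\Xi=I$ and $d/n\to c<1$. It is used in \cite{YZ} for an unbalanced transport cost. Pereira, Mestre and Gregoratti \cite{PMG} prove asymptotic normality for two sample distances built from terms $\tr f(\hat\Sigma)g(\hat\Xi)$. They assume well conditioned covariances and aspect ratios other than one, and \eqref{gw} is not of their form.

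The closest recent work is that of Chen, Li, Tian and Zhu \cite{CLTZ}. For the one sample estimator with bounded parameters they obtain the worst case orders $d^2/n$ of the bias and $d/n+d^2/n^2$ of the variance. Our results describe the whole distribution, for each pair $\IP,\IQ$ and for one or two samples. As in the nonparametric theorem of del Barrio and Loubes \cite{dBL}, we center at the expectation. We do not give closed forms for $\E W$ or $\Var W$.

\paragraph{Method}
We extend the second order Poincar\'e inequality of Chatterjee \cite{Cha} and Nourdin, Peccati and Reinert \cite{NPR} to quadratic targets. A logarithmic loss is avoided by a recursion in the manner of \cite{SY,NPY}. To apply the inequality we show that, in Bartlett coordinates, the Hessian of $W$ is nearly deterministic. As in \cite{CLTZ}, the square root is written as an integral. Its singularity at zero is handled by resampling a single row, an idea from the smoothed analysis of Sankar, Spielman and Teng \cite{SST}.

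Section~\ref{s2} states the results and Section~\ref{s3} specializes them. Section~\ref{s4} contains the proofs. The appendices recall some Gaussian estimates and prove the Poincar\'e inequality.

\section{Main Results}\label{s2}

We write $\|\cdot\|$ for Euclidean and operator norms, $\|\cdot\|_F$ and $\|\cdot\|_*$ for the Frobenius and nuclear norms, and $\|\cdot\|_p$ for the $L^p$ norm. Also $|M|=(M^\top M)^{1/2}$. The constants $c,C,n_0$, and those hidden in $\lesssim$, are absolute. Throughout, $n_0\le n\le m\le\infty$.

\subsection{Uniform limit laws for the Gaussian Wasserstein distance}

Choose orthonormal bases with $\Sigma^{1/2}\Xi^{1/2}=\sum_k s_ku_kv_k^\top$ and $s_1\ge s_2\ge\dots\ge0$. We enlarge the space if necessary and put the indices with $s_k=0$ last. Let $S=\diag(s_k)$, and let $A$ and $B$ be the matrices of $\Sigma$ and $\Xi$ in the bases $(u_k)$ and $(v_k)$. Let $X$ and $Y$ be independent $d\times n$ and $d\times m$ matrices with independent $N(0,1/n)$ and $N(0,1/m)$ entries, where $Y=I$ if $m=\infty$. Then $W=U+F$ in law, with independent summands
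\begin{equation}\label{rep}
U=\|\hat\mu-\hat\nu\|^2,\qquad F=\tr X^\top AX+\tr Y^\top BY-2N,\qquad N=\|Y^\top SX\|_* .
\end{equation}
Here $\hat\mu-\hat\nu\sim N(\mu-\nu,\Gamma)$ with $\Gamma=\Sigma/(n+1)+\Xi/(m+1)$. Put
\begin{gather*}
\upsilon^2=\Var W,\qquad \rho^2=\Var F,\qquad a=\frac1n+\frac1m,\\
\vartheta^2=\frac1n\sum_{k>n/4}s_k^2,\qquad p_k=(s_k^2+\vartheta^2)^{1/2},\qquad c_{jk}=\frac{s_j^2s_k^2}{p_jp_k(p_j+p_k)},
\end{gather*}
with $0/0=0$. Finally let $T=\diag(T_k)$, where $T_k=n\Cov(N,\|x_k\|^2)$ and $x_k$ is the $k$th row of $X$.

\begin{theorem}[Berry--Esseen bound, arbitrary $\IP$ and $\IQ$]\label{main}
There are $K\le n/2$ and real numbers $\lambda_{jk},b_{jk},\sigma$ such that
\[
W^*=U+\E F+\sum_{j\le k\le K}\big(\lambda_{jk}(\zeta_{jk}^2-1)+b_{jk}\zeta_{jk}\big)+\sigma\zeta_0
\]
has the mean and variance of $W$, and
\[
\dK(W,W^*)\le C/\sqrt n .
\]
Here the $\zeta$'s are independent standard normal variables, independent of $U$. With $\lambda_{jk}=0$ for $k>K$, the weights satisfy, for all $j\le k$,
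\begin{equation}\label{weights}
|\lambda_{jk}-ac_{jk}|\le C\rho/\sqrt n,\qquad |\lambda_{jk}|\le3\|\Gamma\|+C\rho/\sqrt n .
\end{equation}
For $j\le k\le K$,
\begin{equation}\label{lin}
\Big|b_{jk}-\frac{2}{\sqrt{a(1+\delta_{jk})}}\Big(\frac{A-T}n-\frac{B-T}m\Big)_{jk}\Big|\le C\rho\sqrt{j/n}.
\end{equation}
\end{theorem}

\begin{remark}[The weights]
If $S$ has rank at most $n/4$, then $\vartheta=0$ and $c_{jk}=s_js_k/(s_j+s_k)$. These are the weights of the second order delta method. In general, the directions that the sample cannot resolve act on the weights as a ridge of size $\vartheta$.
\end{remark}

\begin{proposition}[Optimality of the rate]\label{sharp}
Let $d=1$, $m=\infty$, $\IP=N(0,1)$ and $\IQ=N(n^{-1/2},(1+n^{-1/2})^2)$. Then $\dK(W,W')\ge c/\sqrt n$ for every polynomial $W'$ of degree at most two in independent normal variables.
\end{proposition}

\begin{theorem}[Asymptotic normality]\label{normal}
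If $\upsilon>0$, then
\[
\dK\Big(\frac{W-\E W}{\upsilon},N(0,1)\Big)\le C\Big(\frac1{\sqrt n}+\frac{\|\Gamma\|}{\upsilon}\Big).
\]
Let $n\to\infty$, with $d,m,\IP,\IQ$ depending arbitrarily on $n$. Then $(W-\E W)/\upsilon\Rightarrow N(0,1)$ if and only if $\|\Gamma\|/\upsilon\to0$.
\end{theorem}

The next result makes this criterion explicit. Note that $\Var U=4\langle\mu-\nu,\Gamma(\mu-\nu)\rangle+2\|\Gamma\|_F^2$ and $\|A-S\|_F=\|\Sigma-(\Sigma^{1/2}\Xi\Sigma^{1/2})^{1/2}\|_F$, and similarly for $B$.

\begin{theorem}[Order of the variance]\label{var}
Let
\[
\theta^2=\frac1{n^2}\sum_k\min(k,n)s_k^2,\qquad \rho_*^2=\frac{\|A-S\|_F^2}n+\frac{\|B-S\|_F^2}m+\theta^2 .
\]
Then $\rho\lesssim\rho_*\lesssim\rho+\vartheta$. If $\Sigma=\Xi$, or if $\min(m,d)\le Ln$, then $\Var W\asymp\Var U+\rho_*^2$, with constants depending at most on $L$.
\end{theorem}

\subsection{A second order Poincar\'e inequality with quadratic target}

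Let $Z$ be a finite-dimensional standard normal vector and let $\xi_1,\xi_2,\dots$ be orthonormal linear functions of $Z$. Put $Z_u=uZ+\sqrt{1-u^2}Z'$, where $Z'$ is an independent copy of $Z$. For a function $F(Z)$ in the Gaussian Sobolev space $W^{1,2}$, with variance $\rho^2>0$, write
\[
F=Q(\xi)+r,\qquad Q(\xi)=\E F+\sum_i\big(\lambda_i(\xi_i^2-1)+b_i\xi_i\big),\qquad \sigma^2=\E r^2,
\]
where $r$ is orthogonal to $1$ and to all $\xi_i$ and $\xi_i^2$. Let $U=\lambda_0(g+\beta)^2+U'$, where $\lambda_0\ge0$, $\beta\in\mathbb R$, $g\sim N(0,1)$, and $g,U',Z$ are independent.

\begin{theorem}\label{poinc}
Let $0\le\eps'\le\eps$ and let $V(Z)$ be a vector field in $W^{1,2}$. Assume:
\begin{enumerate}
\item[(i)] $\|V-\nabla r\|_6\le\eps$.
\item[(ii)] For $0\le u<1$ there is $\Theta_u(Z_u)$ with $\|\Theta_u\|_6\le\eps+\eps'/\sqrt{1-u^2}$ such that, for all vectors $v$,
$\E\big[\|\nabla\langle V,v\rangle(Z)\|^2\mid Z_u\big]\le\Theta_u^2\|v\|^2$.
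\item[(iii)] $\eps'\|\nabla r\|_2\le\eps\sigma$, and $-\eps\le\lambda_i\le3\lambda_0+\eps$ for all $i\ge1$.
\end{enumerate}
Then $\dK\big(U+F,\;U+Q(\zeta)+\sigma\zeta_0\big)\le C\eps/\rho$.
\end{theorem}

\section{Applications}\label{s3}

\subsection{Fixed alternatives of any rank}

Fix $\IP$ and $\IQ$. The part of $W-\mathcal{GW}$ that is linear in the estimation errors has variance
\[
\upsilon_1^2=4\langle\mu-\nu,\Gamma(\mu-\nu)\rangle+\tfrac2n\|A-S\|_F^2+\tfrac2m\|B-S\|_F^2 .
\]
The remainder is $\|\hat\mu-\hat\nu-\mu+\nu\|^2+F^0$, where $F^0$ is $F$ with $A=B=S$. Its standard deviation is $O(1/n)$ by Theorem~\ref{var}, since $\theta\le\tr S/n$. If $n\upsilon_1^2$ stays away from zero, Theorem~\ref{normal} therefore gives
\[
\dK\big((W-\E W)/\upsilon_1,N(0,1)\big)=O(n^{-1/2}).
\]
If $S$ has finite rank, we may replace $\E W$ by $\mathcal{GW}$. Indeed, in the triangular form of Section~\ref{s4}, $0\le F^0\le\|S^{1/2}(X-Y)\|_F^2$, which has mean $O(1/n)$. This adds a rate to \cite[Theorems 2.1 and 2.2]{RMS}. It also covers singular covariances, for which \cite[Section 4.2]{RMS} reports simulation evidence.

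\subsection{The null hypothesis in high dimension}

If $\IP=\IQ$, the $s_k$ are the eigenvalues of $\Sigma$ and $\upsilon\asymp\theta$. Put $r_n=\sum_k\min(k,n)s_k^2/s_1^2$. Then $W$ is asymptotically normal if and only if $r_n\to\infty$, and the error is at most $C(n^{-1/2}+r_n^{-1/2})$. For $\Sigma=I_d$ the error is at most $C(n^{-1/2}+d^{-1})$ for every $d$, including $d=n$. For $s_k=1/k$, $k\le d\to\infty$, the limit is normal although $\tr\Sigma^2/\|\Sigma\|^2$ stays bounded.

\section{Proof of Theorems \ref{main}, \ref{normal} and \ref{var}}\label{s4}

Of $A,B,S,\Gamma$ we use only that $A_{kk}+B_{kk}\ge2s_k$ and $A_{11}\le(n+1)\|\Gamma\|$. We may therefore assume that $n<d<\infty$, $m<\infty$ and $s_d>0$. Indeed, keep finitely many indices, pad with zeros, add $\delta I$ to $A,B,S$ and $\delta u_1u_1^\top$ to $\Gamma$, and replace $m=\infty$ by a large integer. This approximates $U$, $F$ and $N$ in $L^2$. The finitely many coefficients of $W^*$ converge along a subsequence, and $\dK$ is lower semicontinuous under weak convergence.

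We write $R\prec R'$ if $R\le\gamma R'$ for a random variable $\gamma$ with $\|\gamma\|_p\le C_p$ when $n\ge n_0(p)$. Only finitely many $p$ are used. The factor $\gamma$ never depends on a test vector or direction. Matrices are padded with zeros, and diagonal matrices are cut, to the size required.

Let $h=\lfloor n/2\rfloor$ and $k_1=\lfloor n/4\rfloor+1$. The subscripts $1$ and $2$ on $X$, $Y$ and diagonal matrices select the first $h$ rows and the remaining rows. Put $M=Y^\top SX$ and $M_2=Y_2^\top S_2X_2$. Let $O$ be the polar factor of $M$, so that $\nabla N=(SYO,SXO^\top)$. Since $s_{h+1}\le2\vartheta$ and $M=Y_1^\top S_1X_1+M_2$, Lemma~\ref{gauss} gives $\|S_2X_2\|+\|S_2Y_2\|+\|M_2\|\prec\vartheta$, and then
\begin{equation}\label{mstar}
\|SXv\|\prec\|Mv\|+\vartheta\|v\|,\qquad\|SYu\|\prec\|M^\top u\|+\vartheta\|u\| .
\end{equation}

The function $F$ is invariant under orthogonal transformations of $X$ and $Y$ from the right. For $K\le h$, Gram--Schmidt thus brings $X$ into \emph{$K$-form}: for $k\le K$ we have $X_{kj}=0$ if $j>k$ and $\sqrt nX_{kk}\sim\chi_{n-k+1}$. The other entries are $N(0,1/n)$, and all entries are independent. The same holds for $Y$. We parametrize the $K$-form by a standard normal vector $Z=(z,z')$. Thus $\sqrt nX_{kj}=z_{kj}$, except that $\sqrt nX_{kk}=\psi_{n-k+1}(z_{kk})$ for $k\le K$, with $\psi$ from Lemma~\ref{chi}. Likewise $z'$ parametrizes $Y$.

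For a pair $\bG=(G,G')$ of the shape of $(X,Y)$ we use the dual norms
\[
|\bG|^2=n\|G\|_F^2+m\|G'\|_F^2,\qquad |\bG|_\circ^2=\tfrac1n\|G\|_F^2+\tfrac1m\|G'\|_F^2 .
\]

\subsection{Variance bounds}

Let $\omega_k(\tau)^2=s_k^2/(s_k^2+\tau^2)$, $\Lambda_K(\tau)=\sum_{k>K}\omega_k(\tau)^4$ and $\Lambda=\Lambda_0$. Let $\rho_K^2$ be the expected conditional variance of $F$ given the first $K$ rows of $X$ and $Y$.

\begin{lemma}\label{lower}
For $0\le K\le n/4$ and $\tau_l=2^l\vartheta$,
\[
\rho^2\ge\frac2n\|A-T\|_F^2+\frac2m\|B-T\|_F^2,\qquad
\rho_K^2\gtrsim\frac nm\vartheta^2+\frac1{n^2}\sum_{l\ge0}\tau_l^2\Lambda_K(\tau_l)^2 .
\]
Moreover $s_k-T_k\ge cs_k$ for $k>n/4$.
\end{lemma}

\begin{proof}
We use the original coordinates. Changing the sign of the same row in $X$ and $Y$ preserves $N$. Hence, for symmetric $D$,
\begin{equation}\label{cov}
\Cov(F,\tr DXX^\top)=\tfrac2n\tr D(A-T),\qquad\Var(\tr DXX^\top)=\tfrac2n\|D\|_F^2 .
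\end{equation}
Integration by parts gives $T_k=s_k\phi_k$ with $\phi_k=\E(YOX^\top)_{kk}$. So the same $T$ appears for $Y$, and Bessel's inequality proves the first claim.

The vector $\phi$ is the gradient of the symmetric norm $s\mapsto\E N$. It is therefore nonincreasing, and
\[
k_1\phi_{k_1}\le\E\|Y_{\le k_1}^\top X_{\le k_1}\|_*\le\E\|X_{\le k_1}\|_*\le(1-c)k_1
\]
by Jensen's inequality and the Marchenko--Pastur law. This proves the last claim. Projecting $F$ on the squared norms of the rows $k>n/4$ gives
\[
\rho_K^2\ge\frac1m\sum_{k>n/4}(A_{kk}+B_{kk}-2T_k)^2\gtrsim\frac nm\vartheta^2 .
\]

For the remaining bound fix $Y$. Let $Y^\perp$ be $Y$ with its rows projected orthogonally to the first $K$ rows. Let $SY^\perp w_j=\hat s_jf_j$, $\hat s_j>0$, be the singular system of $SY^\perp$. Then $SYw_j=\hat s_jf_j$, and the first $K$ coordinates of $f_j$ vanish. For a column $x$ of $X$ put $g_j=\sqrt n\langle f_j,x\rangle$ and $H_{jk}(x)=g_jg_k-\delta_{jk}$. Consider the products $\chi=H_{jk}(x)H_{jk}(x')$, over $j\le k$ and pairs of distinct columns. They are orthogonal and have second moment at most $4$. They are also orthogonal to quadratic polynomials in $X$ and to functions of its first $K$ rows. We bound their correlation with
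\begin{equation}\label{logdet}
N=\frac2\pi\int_0^\infty\ell_t\,dt,\qquad\ell_t=\tfrac12\log\det(I+M^\top M/t^2).
\end{equation}

Let $M'$ be $M$ without the two columns in question. Put
\[
R=(t^2+M'M'^\top)^{-1},\qquad D=SYRY^\top S,\qquad y(x)=R^{1/2}Y^\top Sx/(1+x^\top Dx)^{1/2}.
\]
Up to terms that miss $x$ or $x'$, we have $2\ell_t=\log(1-\langle y(x),y(x')\rangle^2)$. Every power of $\langle y(x),y(x')\rangle$ is a positive definite kernel. Expanding the logarithm therefore gives
\[
-2\E_{x,x'}[\chi\ell_t]\ge\|\E_x[H_{jk}yy^\top]\|_F^2\ge
\frac{\hat s_j^2\hat s_k^2}{n^2}\,
\frac{\big(\E_x[H_{jk}g_jg_k/(1+x^\top Dx)]\big)^2}{(w_j^\top R^{-1}w_j)(w_k^\top R^{-1}w_k)} ,
\]
where we tested the matrix against $R^{-1/2}w_j$ and $R^{-1/2}w_k$.

Uniformly in $t\ge\vartheta$, \eqref{mstar} for $M'$ gives $\|D\|\prec1$ and $\tr D\le h\|D\|+\|S_2Y_2\|_F^2/\vartheta^2\prec n$. When $\|D\|\le C$ and $\tr D\le Cn$, the expectation in the numerator equals $(1+\delta_{jk})/(1+\tr D/n)+O(n^{-1/2})\ge c$. Moreover, $w_j^\top R^{-1}w_j=t^2+\hat s_j^2\chi^2_{n-2}/n$ in law. Thus, for $Y$ in a set of probability at least $3/4$ and all $j\le k$,
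\[
\E[F\chi\mid Y]\gtrsim n^{-2}\sum_l\tau_l\,\hat\omega_j(\tau_l)^2\hat\omega_k(\tau_l)^2 ,
\]
where hats refer to $\hat s$. On this set Bessel's inequality bounds the conditional variance from below by $cn^{-2}\sum_l\tau_l^2\hat\Lambda(\tau_l)^2$.

It remains to show that $\hat\Lambda(\tau)\gtrsim\Lambda_K(\tau)$ with probability at least $3/4$, for each $\tau\ge\vartheta$. Let $S'=\min(S,\tau)$, so that $\|S'\|_F^2\le2n\tau^2$. The singular values of $S'Y^\perp$ are at most the $\hat s_j$. With probability at least $7/8$ they are all at most $C\tau$. The sum of their fourth powers dominates the sum of the fourth powers of the row norms. With probability at least $7/8$ the latter is at least $c\sum_{k>K}\min(s_k,\tau)^4$. The claim follows.
\end{proof}

Since $\sum_{s_k\ge\vartheta}ks_k^2\lesssim\sum_l\tau_l^2\,\#\{k:s_k\ge\tau_l\}^2$, the lemma implies
\begin{equation}\label{cons}
\tau\Lambda(\tau)\lesssim n\rho\quad(\tau\ge\vartheta),\qquad\vartheta\lesssim\rho\sqrt{m/n},\qquad\theta\lesssim\rho+\vartheta .
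\end{equation}

\begin{proof}[Proof of Theorem \ref{var}]
Use the $h$-form, padded to square matrices. Summing over entries gives $\E\|S(X-I)\|_F^2+\E\|S(Y-I)\|_F^2\lesssim n\theta^2$, and similarly for higher moments. From
\[
M-S_1=Y_1^\top S_1(X_1-I)+(Y_1-I)^\top S_1+M_2
\]
we get $\E\|M-S\|_F^2\lesssim n\theta^2$. The Araki--Yamagami inequality \cite{AY} states that $\||M^\top|-S\|_F\le\sqrt2\|M-S\|_F$. Moreover,
\[
S(O-I)=(S-|M^\top|)O+M-S,\qquad S(X-YO)=S(X-I)-S(O-I)-S(Y-I)O .
\]
Hence $\E\|S(X-YO)\|_F^2\lesssim n\theta^2$, and symmetrically in $X$ and $Y$. As $\nabla_XF=2(A-S)X+2S(X-YO)$, the Poincar\'e inequality gives
\begin{equation}\label{grad}
\rho^2\le\E|\nabla F|_\circ^2\lesssim\rho_*^2 .
\end{equation}
Next, $s_k-T_k=\E(S(X-YO)X^\top)_{kk}$, so $\|S-T\|_F^2\lesssim n\theta^2$. Lemma~\ref{lower} and \eqref{cons} yield $\rho_*\lesssim\rho+\vartheta$.

Finally we check that $\vartheta\le C_L\rho$ in the listed cases. For $m\le Ln$ this is in \eqref{cons}. For $d\le Ln$ we have $\vartheta^2\le Ls_{k_1}^2$, so $\Lambda(\vartheta)\ge n/(4(1+L)^2)$ and \eqref{cons} applies again. For $\Sigma=\Xi$ we have $A=S$ and $\rho^2\ge\frac2n\|S-T\|_F^2\gtrsim\vartheta^2$.
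\end{proof}

\subsection{The second derivative away from the singularity}

From now on $\eps=\rho/\sqrt n$. We distinguish two cases.
\begin{itemize}
\item[(R)] If $m\ge2n$ and $s_{k_1}^2\le\vartheta^2/2$, put $t_0=0$ and $K=h$.
\item[(S)] Otherwise put $t_0=n\eps$ and $K=\#\{k:s_k>t_0\}$.
\end{itemize}
In case (S), either $m<2n$ or $\omega_k(\vartheta)^2\ge1/3$ for all $k\le k_1$. So \eqref{cons} gives $\vartheta\lesssim\rho$ and $K\le4\Lambda(t_0)\lesssim\sqrt n$. Then Lemma~\ref{lower}, \eqref{grad} and Theorem~\ref{var} give
\begin{equation}\label{caseS}
\vartheta\lesssim\rho_K,\qquad\E|\nabla F|_\circ^2\lesssim\rho^2\qquad\text{in case (S).}
\end{equation}
We work in the $K$-form, and call $\bG$ \emph{admissible} if it has the zero pattern of this form. Write $F=F_1-2N_0$ with $N_0=\frac2\pi\int_0^{t_0}\ell_t\,dt$.

\begin{lemma}\label{hess}
For admissible $\bG$,
\[
\Big|\tfrac12D^2F_1[\bG,\bG]-\sum_{j\le k\le K}(1+\delta_{jk})c_{jk}(G_{kj}-G'_{kj})^2\Big|\prec\eps|\bG|^2 .
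\]
Moreover $c_{jk}\le A_{11}+Cn\eps$ for all $j\le k$, and $c_{jk}\lesssim n\eps$ if $k>K$.
\end{lemma}

\begin{proof}
Rotating the columns with index above $K$ leads to the $h$-form and preserves the assertion. So we use the $h$-form. For $t>t_0$ let $\tau^2=t^2+\vartheta^2$ and
\begin{gather*}
\Pi=\diag(\pi_k)=(S_1^2+\tau^2)^{1/2},\qquad\Omega=S\Pi^{-1},\qquad\hat X=\Pi X\Pi^{-1},\qquad\hat G=\Pi G\Pi^{-1},\\
\hat M=Y^\top\Omega\hat X,\qquad H=t^2\Pi^{-2}+\hat M^\top\hat M=\Pi^{-1}(t^2+M^\top M)\Pi^{-1}.
\end{gather*}
Then $\ell_t=\frac12\log\det H+\text{const}$. Admissibility gives $\|\hat G\|_F\le\sqrt2\|G\|_F$, because $\pi_k\le\sqrt2\tau$ for $k>K$. Also $\Omega_{kk}\asymp\omega_k(\tau)$. Put
\[
\alpha=\sqrt{\Lambda(\tau)/n},\quad\bar\alpha=\min(1,\sqrt{\Lambda(\tau)}),\quad\kappa=\|\Omega\|_F\lesssim\sqrt n,\quad\bar\kappa=\min(1,\kappa),\quad e_t=\alpha\bar\alpha+\frac{\kappa\bar\kappa}{\sqrt m}.
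\]

\emph{Step 1: $\int_0^\infty e_t\,dt\lesssim n\eps$.}
By \eqref{cons}, $\alpha\lesssim(\rho/t)^{1/2}$. This handles $\alpha\bar\alpha$ for $t\le Cn\rho$. Let $\tau'$ be the value of $\tau$ at $t=Cn\rho$. For large $C$ we have $\Lambda(\tau')\le1/4$, hence $s_1\le\tau'$ and $\Lambda(\tau)\le4(\tau'/\tau)^4\Lambda(\tau')$. The rest of $\int\alpha\bar\alpha$ is thus at most $C\tau'\Lambda(\tau')/\sqrt n\lesssim n\eps$.

Put $\Upsilon=\rho\sqrt{nm}$. By \eqref{cons}, $n\vartheta\lesssim\Upsilon$ and $ks_k\lesssim\Upsilon$ for $k\le n$. So $\kappa^2\lesssim\min(\Upsilon/\tau,\Upsilon^2/\tau^2)$, and $\int\kappa\bar\kappa\,dt\lesssim\Upsilon$.

\emph{Step 2: $\|H^{-1}\|\prec1$.}
By \eqref{nest}, applied to the inverse of the $h\times h$ corner of $X$, we have $\|S_1v\|\prec\|SXv\|$. So \eqref{mstar} gives $\|\Pi v\|\prec\|Mv\|+\tau\|v\|$. In case (S), $\tau\le2t$ and we are done.

In case (R) we need $\vartheta\|v\|\prec\|Mv\|$. Since $m\ge2n$, Lemma~\ref{gauss}, applied given $X$, yields $\|SXv\|\prec\|Mv\|$. The vector $(s_k^2)_{k>n/4}$ has sum $n\vartheta^2$ and entries at most $\vartheta^2/2$. It is therefore a convex combination of vectors with $2n$ entries equal to $\vartheta^2/2$ and the others zero. For these, Lemma~\ref{gauss} gives $\vartheta\|v\|\prec\|SXv\|$. This extends to convex combinations, because $\lambda_{\min}(X^\top S^2X)^{-p}$ is convex and decreasing in $S^2$.

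\emph{Step 3: operator norm estimates.}
Lemmas~\ref{gauss} and~\ref{tri} show that each of $\Omega,\Omega\hat X,\Omega Y,\hat M$ has norm $\prec\bar\kappa$ and is within $\prec\kappa/\sqrt n$ of $\Omega_1$. They also give
\[
\|\Omega^2\hat X-\Omega_1^2\|\prec\alpha,\qquad\|\hat X_1^\top\Omega_1^2\hat X_1-\Omega_1^2\|\prec\alpha,\qquad\|X_2^\top S_2^2X_2-\vartheta^2\|\prec\alpha\tau^2 .
\]
In the last bound we used $0\le\vartheta^2-\frac1n\tr S_2^2\le\min(\vartheta^2,s_{k_1}^2)\lesssim\alpha\tau^2$. The rotations do not affect $YY^\top$. For $D=[\Omega,\Omega\hat X]$, Lemma~\ref{gauss} thus gives $\|D^\top(YY^\top-I)D\|\prec\kappa\bar\kappa/\sqrt m$. With $E=\Omega YY^\top\Omega$ and Step 2 we obtain
\begin{equation}\label{ops}
\|E-\Omega^2\|\prec\frac{\kappa\bar\kappa}{\sqrt m},\qquad\|E\hat X-\Omega_1^2\|+\|H^{-1}-I\|\prec\alpha+\frac{\kappa\bar\kappa}{\sqrt m},\qquad\|\Omega^2\|+\alpha\lesssim\bar\alpha .
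\end{equation}

\emph{Step 4: the Hessian.}
With $\dot M=G'^\top\Omega\hat X+Y^\top\Omega\hat G$,
\[
D^2\ell_t[\bG,\bG]=\tr H^{-1}(\dot M^\top\dot M+2\hat M^\top G'^\top\Omega\hat G)-\tfrac12\tr\big[\big(H^{-1}(\hat M^\top\dot M+\dot M^\top\hat M)\big)^2\big].
\]
The terms without $G'$ involve only $H^{-1}$, $E$ and $E\hat X$. Replace these by $I$, $\Omega^2$ and $\Omega_1^2$. By \eqref{ops} the error is $\prec e_t\|G\|_F^2$. Every term with $G'$ contains at least two of the factors $\Omega,\Omega\hat X,\Omega Y,\hat M$. Replace these by $\Omega_1$, and $H$ by $I$. The error is $\prec\kappa\bar\kappa n^{-1/2}\|G'\|_F(\|G\|_F+\|G'\|_F)$. Both errors are $\prec e_t|\bG|^2/n$, and by Step 1 they integrate to $\prec\eps|\bG|^2$. These bounds also justify differentiation under the integral in the Sobolev sense.

The deterministic form that remains is a sum over unordered pairs of indices. Let $j\le K$, $j\le k\le h$, $x=G_{kj}$ and $y=G'_{kj}$. The pair $\{j,k\}$ contributes
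\[
\frac{\tau^2}{\pi_j^2\pi_k^2}\big(s_k^2(x^2+y^2)+2s_js_kxy\big)\quad(j<k),\qquad
(\omega_k^2-2\omega_k^4)(x+y)^2+2\omega_k^2xy\quad(j=k).
\]
Let $\tilde s_k=\frac2\pi\int_0^\infty\Omega_{kk}^2dt$ and $\tilde S=\diag(\tilde s_k)$. Then $\tilde s_k=s_k^2/p_k$ for $k\le h$ and $\tilde s_k=s_k^2/\vartheta$ for $k>h$. For $j,k\le h$,
\[
\frac2\pi\int_0^\infty\frac{\tau^2\,dt}{\pi_j^2\pi_k^2}=\frac{p_jp_k+\vartheta^2}{p_jp_k(p_j+p_k)},\qquad\frac2\pi\int_0^\infty\omega_k^4\,dt=c_{kk}.
\]
Applying $\frac2\pi\int_0^\infty dt$ to the contribution of the pair therefore gives
\[
\tilde s_k(x^2+y^2)-(1+\delta_{jk})c_{jk}(x-y)^2+O(\vartheta|xy|).
\]
The last terms sum to $O(\eps|\bG|^2)$ by \eqref{cons}.

In case (R), an entry in a row $k>h$ contributes $G_{kj}^2s_k^2/\pi_j^2=G_{kj}^2(\Omega_{kk}^2+O(\alpha\bar\alpha))$. For these rows $\tilde s_k\le4\vartheta$, so adding the terms $\tilde s_kG_{kj}'^2$ costs $O(\eps|\bG|^2)$. In case (S), omitting $t\le t_0$ changes each coefficient by $O(t_0)$. Pairs with an index above $K$ have coefficients $O(t_0^2/t^2)$, except for the displayed $xy$ coefficient, whose integral is $O(s_k)=O(t_0)$. Also $\tilde s_k\le2t_0$ for $k>K$. In both cases, then, $\frac12D^2F_1[\bG,\bG]$ is within $\prec\eps|\bG|^2$ of the asserted form plus
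\begin{equation}\label{left}
\tr G^\top(A-\tilde S)G+\tr G'^\top(B-\tilde S)G'.
\end{equation}

\emph{Step 5: $|T_k-\tilde s_k|\lesssim n\eps$.}
Recall that $T_k=\E\langle x_k,\nabla_{x_k}N\rangle$. By \eqref{ops},
\[
\E\langle x_k,\nabla_{x_k}\ell_t\rangle=\E(E\hat XH^{-1}\hat X^\top)_{kk}=\Omega_{kk}^2\E\|\hat x_k\|^2+O(e_t),
\]
and $0\le1-\E\|\hat x_k\|^2\le\frac1n\sum_{j\le h}\omega_j^2\le\alpha$. In case (S), \eqref{mstar} gives $\|\nabla_XN_0\|\prec t_0$. Integration over $t$ proves the claim.

Lemma~\ref{lower} now gives $\|A-\tilde S\|\lesssim n\eps$ and $\|B-\tilde S\|\lesssim m\eps$. So \eqref{left} is $O(\eps|\bG|^2)$. For $k\le h$ we have $c_{jk}\le\tilde s_1\le A_{11}+Cn\eps$. For $k>K$ we have $c_{jk}\le s_k\le t_0$ in case (S), and $c_{jk}\lesssim\vartheta\Lambda(\vartheta)/\sqrt n\lesssim n\eps$ in case (R).
\end{proof}

\subsection{Small singular values}

In case (S) the gradient of $N_0$ may be discontinuous, and we regularize it. Let $\varsigma_1\ge\varsigma_2\ge\dots$ be the singular values of $M$, with $\varsigma_i=0$ for $i>n$. Define $\eta>0$ by
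\[
\sum_{i\le n}\beta_i=\frac{61}2,\qquad\beta_i=\frac{\eta^2}{q_i^2},\qquad q_i^2=\varsigma_i^2+\eta^2 .
\]
Then $\eta\le\varsigma_{h+1}\le\|M_2\|\prec\vartheta$. Put
\[
O_\eta=\frac2\pi\int_0^{t_0}M(t^2+\eta^2+M^\top M)^{-1}dt,\qquad\mathcal V=(SYO_\eta,SXO_\eta^\top).
\]
With $\eta$ replaced by $0$, this field is $\nabla N_0$.

\begin{lemma}\label{edge}
We have $|\mathcal V-\nabla N_0|_\circ\prec\eps$. There is $\gamma$ with $\|\gamma\|_{12}\le C$ such that, for admissible $\bG$,
\[
|\nabla\langle\mathcal V,\bG\rangle|_\circ\le\gamma\Big(\eps|\bG|+\frac\vartheta{\sqrt n}\Delta(\bG)\Big),\qquad
\E[\Delta(\bG)^4\mid Z_u]^{1/4}\le\frac{C|\bG|}{\sqrt{1-u^2}} .
\]
Here $\Delta(\bG)=0$ if $\bG$ is supported on the first $K$ rows.
\end{lemma}

\begin{proof}
\emph{Step 1: the regularization.}
By \eqref{mstar}, every $m\times n$ matrix $D$ satisfies
\begin{equation}\label{lift}
|(SYD,SXD^\top)|_\circ\prec n^{-1/2}\big(\|M^\top D\|_F+\|DM^\top\|_F+\vartheta\|D\|_F\big).
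\end{equation}
Suppose $D$ is diagonal in the singular bases of $M$, with entries in $[0,4\beta_i]$. Then the right side is $\prec\vartheta/\sqrt n$. This applies to $O_0-O_\eta$, whose entries are at most $1-\varsigma_i/q_i\le\beta_i$, and proves the first claim.

It also applies to the gradient of $\eta$ in $M$. Indeed, $\sum\beta_i(1-\beta_i)\ge1/4$ because $\sum\beta_i$ is a half-integer. Implicit differentiation then gives $0\le\partial\eta/\partial\varsigma_i\le4\beta_i^{3/2}$. Hence $|\nabla\eta|_\circ\prec\vartheta/\sqrt n$.

\emph{Step 2: the derivative.}
Let $\dot M=Y^\top SG+G'^\top SX$, with entries $\dot M_{ij}$ in the singular bases. Put
\[
\mathcal D(\bG)^2=\sum_{i,j}\frac{\dot M_{ij}^2}{(q_i+q_j)^2},\qquad\mathcal D'=\|(t_0+|M^\top|)^{-1}\dot M\|_F+\|\dot M(t_0+|M|)^{-1}\|_F .
\]
Let $L$ be the $K\times K$ corner of $X$. Then $SG=\tilde GSX+SG_{>K}$, where $\tilde G=SG_{\le K}L^{-1}S^{-1}$ is supported on that corner. By triangularity $\|\tilde G\|_F\prec\|G\|_F$. Also $\|S_{>K}\|+\|Y^\top S_{>K}\|\prec t_0$. The same holds with the samples exchanged. Since $\|O_\eta\|\le1$ and $\|M^\top O_\eta\|\le t_0$, \eqref{mstar} gives
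\[
\mathcal D'\prec|\bG|/\sqrt n,\qquad|(SG'O_\eta,SGO_\eta^\top)|_\circ\prec\eps|\bG| .
\]

For fixed $\eta$ the field $\mathcal V$ is a gradient. Let $\dot O$ be the derivative of $O_\eta$ in direction $\dot M$ at fixed $\eta$. Then
\[
\nabla\langle\mathcal V,\bG\rangle=(SG'O_\eta,SGO_\eta^\top)+(SY\dot O,SX\dot O^\top)+\langle\partial_\eta O_\eta,\dot M\rangle\nabla\eta .
\]
The entries of $\partial_\eta O_\eta$ have modulus at most $\sqrt{\beta_i}/q_i$, so $|\langle\partial_\eta O_\eta,\dot M\rangle|\lesssim\mathcal D(\bG)$. Differentiating the integrand gives $|\dot O_{ij}|\le e_{ij}(|\dot M_{ij}|+|\dot M_{ji}|)$, where, as $\eta^2+\varsigma_i\varsigma_j\le q_iq_j$,
\[
e_{ij}=\int_0^{t_0}\frac{(t^2+q_iq_j)\,dt}{(t^2+q_i^2)(t^2+q_j^2)}=\frac{\arctan(t_0/q_i)+\arctan(t_0/q_j)}{q_i+q_j}.
\]
Thus $\|\dot O\|_F\lesssim\mathcal D(\bG)$ and $\|M^\top\dot O\|_F+\|\dot OM^\top\|_F\lesssim t_0\mathcal D'$. With \eqref{lift},
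\[
|\nabla\langle\mathcal V,\bG\rangle|_\circ\prec\eps|\bG|+\vartheta n^{-1/2}\mathcal D(\bG).
\]
The map $\mathcal D$ is a seminorm. We set $\Delta(\bG)=\mathcal D(\bG_{>K})$ and treat the two groups of rows separately.

\emph{Step 3: the rows $k>K$.}
Let $P=(MM^\top+\eta^2)^{1/2}$ and let $e$ be a unit vector supported on these rows. We claim that
\begin{equation}\label{sst}
\E\big[\|P^{-1}Y^\top Se\|^{24}\mid Z_u\big]^{1/24}\lesssim\sqrt{n/(1-u^2)} .
\end{equation}
Condition also on $Y$ and $(I-ee^\top)X$. This fixes $y=Y^\top Se$ and $M_0=(I-yy^\top/\|y\|^2)M$. The vector $w=M^\top y/\|y\|^2$ is then normal with covariance $\frac{1-u^2}nI$. A Schur complement gives
\[
\|P^{-1}y\|^2\le\frac1{w^\top R_\eta w},\qquad R_\eta=\eta^2(M_0^\top M_0+\eta^2)^{-1}.
\]
Define $\eta_0$, which does not depend on $w$, by $\tr R_{\eta_0}=61/2$. Since $M^\top M\ge M_0^\top M_0$, we have $\eta\ge\eta_0$ and $R_\eta\ge R_{\eta_0}$. As $0\le R_{\eta_0}\le I$,
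\[
\E\exp(-xw^\top R_{\eta_0}w)\le\big(1+2x(1-u^2)/n\big)^{-61/4}\qquad(x\ge0).
\]
Integration against $x^{11}dx$ proves \eqref{sst}. The argument with the samples exchanged has $m$ in place of $n$ and the trace $61/2+m-n$ in place of $61/2$. Now $\mathcal D(G,0)\le\|P^{-1}Y^\top SG\|_F$, and symmetrically for $G'$. Applying \eqref{sst} to each column gives the bound for $\Delta$.

\emph{Step 4: the first $K$ rows.}
Let $\bG=(G,0)$ be supported on them, and let $\Pi_0$ be the spectral projection of $|M|$ for $[0,\rho]$. Since $t_0=\sqrt n\rho$ and $G=GL^{-1}X_{\le K}$,
\[
\mathcal D(\bG)\le2\sqrt n\,\mathcal D'+\|P^{-1}Y^\top S_{\le K}\|_F\,\|GL^{-1}\|_F\,\|X_{\le K}\Pi_0\| .
\]
By \eqref{mstar}, $\|X_{\le K}\Pi_0\|\le\|SX\Pi_0\|/t_0\prec n^{-1/2}$. The factor $\|P^{-1}Y^\top S_{\le K}\|_F$ is rotation invariant. In the original coordinates \eqref{sst} holds with $u=0$ for every $e$, so this factor has $L^{24}$ norm $O(\sqrt{nK})$. Hence $\mathcal D(\bG)\le\gamma|\bG|$. The case $(0,G')$ is symmetric.
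\end{proof}

The field $\mathcal V$ is smooth where $M$ has rank at least $n-1$. Changing one coordinate of $Z$ perturbs $M$ by a matrix of rank one. So $\mathcal V$ is smooth along almost every coordinate line, and by Lemma~\ref{edge} it lies in $W^{1,2}$.

\subsection{Proof of Theorems \ref{main} and \ref{normal}}

\begin{proof}[Proof of Theorem \ref{main}]
We apply Theorem~\ref{poinc} with $\lambda_0=\|\Gamma\|$ and
\[
\xi_{jk}=a^{-1/2}\big(z_{kj}/\sqrt n-z'_{kj}/\sqrt m\big),\qquad j\le k\le K .
\]
In case (R) put $\mathcal V=0$ and $\eps'=0$. In case (S) put $\eps'=C\vartheta/\sqrt n$. Let $J$ be the diagonal Jacobian of the map from $Z$ to the free entries of $(X,Y)$. Let $J_0$ be $J$ with every $\psi'$ replaced by $2^{-1/2}$. Define
\[
V_F=J_0(\nabla F_1-2\mathcal V),\qquad Q_0=\sum_{j\le k\le K}ac_{jk}\xi_{jk}^2 .
\]
The deterministic form in Lemma~\ref{hess}, evaluated at $J_0Z$, equals $Q_0$. By \eqref{cons}, $c_{kk}\le2p_k\Lambda(p_k)/k\lesssim n\rho/k$. So by Lemma~\ref{chi}, replacing $J$ by $J_0$ in the derivative of this part of $V_F$ costs $\prec n^{-3/2}(\sum c_{kk}^2)^{1/2}\lesssim\eps$ in operator norm. Lemmas~\ref{hess} and~\ref{edge} now give
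\begin{equation}\label{jac}
\|\nabla_Z\langle V_F-\nabla_ZQ_0,v\rangle\|\le\gamma\big(\eps\|v\|+\eps'\Delta(J_0v)\big),\qquad\|\gamma\|_{12}\le C .
\end{equation}

Next we show that $\|V_F-\nabla_ZF\|_6\lesssim\eps$. By Lemma~\ref{edge}, $\|JJ_0^{-1}V_F-\nabla_ZF\|\prec\eps$. Let $i$ be one of the $2K$ coordinates $z_{kk},z'_{kk}$. Poincar\'e's inequality and \eqref{jac} give $\|V_{F,i}-\E V_{F,i}\|_{12}\lesssim\eps+\rho/k$. Since $\E\partial_iF=\sqrt2\,\E[\psi'V_{F,i}]+O(\eps)$, it follows that
\[
\|V_{F,i}\|_{12}\lesssim|\E\partial_iF|+\eps+\rho/k .
\]
The squares of the right sides sum to $O(\rho^2)$, as $\sum_i(\E\partial_iF)^2\le\rho^2$ and $2K\le n$. By Lemma~\ref{chi}, $\|(JJ_0^{-1}-I)V_F\|_6\lesssim\eps$, as required.

Let $Q$ be the projection in Theorem~\ref{poinc}. Integration by parts, Poincar\'e's inequality and \eqref{jac} give
\[
2|\lambda_{jk}-ac_{jk}|=|\E[\xi_{jk}\,\partial_{\xi_{jk}}(F-Q_0)]|\lesssim\eps .
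\]
With Lemma~\ref{hess} this proves \eqref{weights} and $\lambda_{jk}\ge-C\eps$. It also shows that $V=V_F-\nabla_ZQ$ satisfies (i) and (ii), after $\eps$ and $\eps'$ are multiplied by constants. Since $Q$ depends only on the first $K$ rows, $\sigma\ge\rho_K$. In case (S), \eqref{caseS} thus gives $\eps'\|\nabla r\|_2\lesssim\vartheta\rho/\sqrt n\lesssim\eps\sigma$. So (iii) holds too, and $\dK(W,W^*)\lesssim\eps/\rho=n^{-1/2}$.

Finally, $b_{jk}=\E[F\xi_{jk}]$. The variable $z_{kj}$ differs from $\sqrt{n/(1+\delta_{jk})}\,(XX^\top-I)_{kj}$ by $O(\sqrt{j/n})$ in $L^2$, and similarly for $z'_{kj}$. Hence \eqref{cov} and the Cauchy--Schwarz inequality give \eqref{lin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{normal}]
After diagonalizing $\Gamma$ we have $W^*-\E W=\sum_i(\lambda_i(\zeta_i^2-1)+b_i\zeta_i)$. By \eqref{weights},
\[
\|\Gamma\|\le\max_i|\lambda_i|\le3\|\Gamma\|+C\upsilon/\sqrt n .
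\]
The Kolmogorov distance of $(W^*-\E W)/\upsilon$ to $N(0,1)$ is at most $\upsilon^{-2}$ times the standard deviation of $\sum_i(2\lambda_i\zeta_i+b_i)(\lambda_i\zeta_i+b_i)$ \cite[Theorem 5.1.3]{NP}. This is at most $C\max|\lambda_i|/\upsilon$, which proves the bound and sufficiency.

Conversely, suppose the standardized $W$, and hence the standardized $W^*$, is asymptotically normal. The moments of the latter converge by hypercontractivity. Its fourth cumulant is at least $48\|\Gamma\|^4/\upsilon^4$, so $\|\Gamma\|/\upsilon\to0$.
\end{proof}

\subsection{Proof of Proposition \ref{sharp}}

Here $nW=(\sqrt{n/(n+1)}\,g-1)^2+(\chi_n-\sqrt n-1)^2$ in law. Let $\varphi_0$ be the characteristic function of the limit $(g-1)^2+(y-1)^2$, where $y\sim N(0,1/2)$. By \eqref{stirling}, that of $nW$ is $\varphi_0(1+R/\sqrt n)+O(1/n)$, where
\[
R(x)=\E\big[(y^3/3-y)e^{ix(y-1)^2}\big]\big/\E e^{ix(y-1)^2}.
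\]
The tilted Gaussian has mean $-ix/(1-ix)$ and variance $1/(2-2ix)$. So $R$ is a rational function with a pole of order three.

Suppose that quadratic polynomials $W_n'$ satisfy $\dK(nW,W_n')=o(n^{-1/2})$ along a subsequence. A polynomial $c+\sum(\lambda_j\zeta_j^2+b_j\zeta_j)+\sigma\zeta_0$ has log characteristic function
\begin{equation}\label{cf}
icx-\frac{\sigma^2x^2}2-\frac12\sum_j\Big(\log(1-2i\lambda_jx)+\frac{b_j^2x^2}{1-2i\lambda_jx}\Big).
\end{equation}
The moments of $W_n'$ converge by hypercontractivity. Order the terms by variance and let their coefficients converge along a further subsequence. The singularities of \eqref{cf} identify the limits. Two terms tend to those of $\varphi_0$, which have distinct weights and $b_j\ne0$. The sum of the others has variance $\sigma_n^2\to0$, and after centering it contributes $-\sigma_n^2x^2/2+O(\sigma_n^3)$.

Let $\delta_n\in\mathbb R^6$ be the deviation of $(c,\sigma_n^2,\lambda_1,\lambda_2,b_1^2,b_2^2)$ from its limit. Locally uniformly, $W_n'$ has characteristic function $\varphi_0(1+\langle\delta_n,f\rangle)+o(\|\delta_n\|)$. The six components of $f$ are the partial derivatives of \eqref{cf}. They are linearly independent rational functions with poles of order at most two.

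Integrated against any smooth compactly supported function, the two characteristic functions differ by $o(n^{-1/2})$. Linear independence gives $\delta_n=O(n^{-1/2})$, and then $R$ lies in the span of the components of $f$. This contradicts the order of its pole.\qed

\appendix
\section{Gaussian estimates: A reminder}

\begin{lemma}\label{gauss}
Let $X$ have $n$ columns and independent $N(0,1/n)$ entries, and let $D$ be deterministic. Then
\[
\|DX\|\prec\|D\|+\frac{\|D\|_F}{\sqrt n},\qquad\|D^\top(XX^\top-I)D\|\prec\frac{\|D\|\|D\|_F}{\sqrt n}+\frac{\|D\|_F^2}n .
\]
If $D\ge0$, then $\|X^\top DX-\frac1n\tr D\|\prec\|D\|+\|D\|_F/\sqrt n$. If $X$ has at most $2n/3$ rows, then $\|(XX^\top)^{-1}\|\prec1$.
\end{lemma}

The first bound is Chevet's inequality, and the third follows from Bernstein's inequality and a net; see \cite{Ver}. The second is from \cite{KL}. The fourth follows from the lower tail bound for the least singular value in \cite{CD}.

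\begin{lemma}\label{tri}
Let $D$ and $\Pi$ be positive nonincreasing diagonal matrices. If $L_{kj}=0$ whenever $\Pi_{kk}>\Pi_{jj}$, then
\begin{equation}\label{nest}
\|\Pi L\Pi^{-1}\|\le\|L\| .
\end{equation}
If $X,Y$ are in $h$-form and $\Pi$ is constant beyond $h$, then
\[
\|D\Pi X\Pi^{-1}-D_1\|+\|DY-D_1\|\prec\|D\|_F/\sqrt n .
\]
The last bound remains true if $D$ is only comparable to a nonincreasing matrix.
\end{lemma}

\begin{proof}
The matrix $\Pi L\Pi^{-1}$ is the Schur product of $L$ with $(\exp(-|\log\Pi_{kk}-\log\Pi_{jj}|))_{k,j}$. The latter is positive semidefinite with unit diagonal, which proves \eqref{nest}.

For $k\le h$, the first $k$ rows of $X-I$ have norm $\prec\sqrt{k/n}$. Indeed, their strictly triangular part is a conditional expectation of a full $k\times k$ Gaussian matrix, and their diagonal has Frobenius norm $\prec\sqrt{k/n}$. Now split the first $h$ rows into dyadic blocks, apply \eqref{nest}, and add the squared norms. For the other rows use Lemma~\ref{gauss} and $D_{h+1,h+1}\lesssim\|D\|_F/\sqrt n$. The same proof applies to $Y$.
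\end{proof}

\begin{lemma}\label{chi}
Let $\psi_l$ be the increasing map sending $z\sim N(0,1)$ to $\chi_l$. Then $0<\psi_l'\le1$ and $\|\psi_l'(z)-2^{-1/2}\|_p\le C_p/\sqrt l$.
\end{lemma}

\begin{proof}
The $\chi_l$ law is $1$-strongly log-concave, so $\psi_l$ is a contraction \cite{Caf}. By Stirling's formula, the density of $\chi_l-\sqrt l$ at $|y|\le l^{1/6}$ is
\begin{equation}\label{stirling}
\pi^{-1/2}e^{-y^2}\big(1+(y^3/3-y)/\sqrt l+O((1+y^6)/l)\big).
\end{equation}
Comparing tails gives $\psi_l(z)=\sqrt l+z/\sqrt2+O((1+z^2)/\sqrt l)$ for $|z|\le l^{1/8}$. The derivative is the ratio of the two densities, so it equals $2^{-1/2}+O((1+|z|^3)/\sqrt l)$ there. Outside this range use $\psi_l'\le1$.
\end{proof}

We also use the Poincar\'e inequality $\|f-\E f\|_p\le C_p\|\nabla f\|_p$, valid for $p\ge1$ \cite{Pis}. With $P_uf(Z)=\E[f(Z_u)\mid Z]$, we have the covariance identity $\Cov(f,g)=\int_0^1\E\langle\nabla f,P_u\nabla g\rangle\,du$ \cite{NP}.

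\section{Proof of the second order Poincar\'e inequality}

We prove Theorem~\ref{poinc}. Assume that $\rho=1$ and $0<\eps\le1$, and that the $\xi_i$ are coordinates of $Z$. Put
\[
\mathcal E_0=\int_0^1\langle\nabla r,P_u\nabla r\rangle\,du-\sigma^2,\qquad\mathcal E_i=\partial_ir+\int_0^1P_u\partial_ir\,du,\qquad\bar\sigma^2=\sigma^2+\eps^2 .
\]

\begin{lemma}\label{kernel}
For $i\ge1$ and all deterministic vectors $\lambda',b'$,
\[
\|\mathcal E_i\|_2\lesssim\eps,\qquad\Big\|\sum_{i\ge1}(\lambda_i'\xi_i+b_i')\mathcal E_i\Big\|_{3/2}\lesssim\eps(\|\lambda'\|+\|b'\|),\qquad\|\mathcal E_0\|_{3/2}\lesssim\eps\bar\sigma .
\]
\end{lemma}

\begin{proof}
Since $\E\partial_ir=0$, assumptions (i) and (ii) with $u=0$ give $\|V_i\|_2+\|\partial_ir\|_2\lesssim\eps$. This proves the first bound.

Let $f$ be the field with components $\lambda'_i\xi_i+b'_i$, and put $G_u=\langle f(Z_u),\nabla r(Z)\rangle$. The orthogonality of $r$ gives $\E G_u=0$. Replace $\nabla r$ by $V$ and apply Poincar\'e's inequality. The gradient in $Z$ is controlled by (ii), because $f(Z_u)$ is fixed given $Z_u$. The gradient in $Z_u$ is $(\lambda_i'V_i)_i$. Thus $\|G_u\|_{3/2}\lesssim\eps\|f\|_2/\sqrt{1-u^2}$. Now
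\[
\E[G_u\mid Z_u]=\langle f,P_u\nabla r\rangle(Z_u),\qquad\E[G_{1/2}\mid Z]=\sum_i(\tfrac12\lambda_i'\xi_i+b_i')\partial_ir .
\]
Integrating the first identity, and doubling $\lambda'$ in the second, proves the second bound.

For the third, let $f=P_u\nabla r(Z_u)$, $\tilde f=P_uV(Z_u)$ and $G_u=\langle f,\nabla r(Z)\rangle$. Then
\[
\mathcal E_0=\int_0^1\E[G_u-\E G_u\mid Z]\,2u\,du,\qquad\int_0^1\|f\|_2^2\,2u\,du=\sigma^2 .
\]
Pass from $G_u$ successively to $\langle f,V(Z)\rangle$, $\langle f,\tilde f\rangle$, $\|\tilde f\|^2$ and $\E\|\tilde f\|^2$. By (i), the first and third steps cost $O(\eps(\|f\|_2+\eps))$ in $L^{3/2}$. By the Poincar\'e inequality given $Z_u$, the second costs at most $\|\Theta_u\|_6\|f\|_2$. By (ii), the gradient of $\|\tilde f\|^2$ has norm at most $2\Theta_u\|\tilde f\|$. So the last step costs $O(\|\Theta_u\|_6\|\tilde f\|_2)$.

Integrate over $u$, using $\|f\|_2\le\|\nabla r\|_2$ in the terms with $\eps'$. This gives $\|\mathcal E_0\|_{3/2}\lesssim\eps(\sigma+\eps)+\eps'\|\nabla r\|_2$, and (iii) completes the proof.
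\end{proof}

\emph{Interpolation.}
Let $\zeta',\zeta_0,\zeta_1,\dots$ be new independent standard normal variables. For $0\le t\le1$ and $s=1-t$ put
\[
\xi^t=\sqrt t\,\xi+\sqrt s\,\zeta,\qquad R_t=U+Q(\xi^t)+\sqrt t(r+\eps\zeta')+\sqrt s\,\bar\sigma\zeta_0,\qquad p_i=2\lambda_i\xi_i^t+b_i .
\]
Let $\phi(y)=\Phi((y-x)/\eps)$, with $\Phi$ the standard normal distribution function. Integration by parts and the covariance identity give
\begin{equation}\label{path}
\frac d{dt}\E\phi(R_t)=\frac12\E\Big[\phi''(R_t)\Big(\mathcal E_0+\sum_{i\ge1}p_i\mathcal E_i\Big)\Big].
\end{equation}

\emph{Removing one derivative.}
Order the indices so that $v_i^2=2\lambda_i^2+b_i^2$ is nonincreasing, adding dummy variables if needed. Let $L=1000$ and $w^2=\bar\sigma^2+\sum_{i\ge L}v_i^2$. Put $p_0=\bar\sigma$, $\theta_0=1$, $\theta_1=0$, and $\theta_i=\min(1,w^2/v_i^2)$ for $i\ge2$. Define
\[
\mathcal N=\sum_{i\ge0}\theta_ip_i^2,\qquad\mathcal A=(\theta_ip_i/\mathcal N)_{i\ge0}.
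\]
Every normal variable $p$ satisfies $\E e^{-yp^2}\le(1+2y\E p^2)^{-1/2}$ for $y\ge0$. Hence
\[
\E e^{-y\mathcal N}\le(1+2yw^2/L)^{-(L-1)/2}.
\]
To see this, use the factors $2\le i\le L$ if $v_L^2\ge w^2/L$. Otherwise use $i=0$ and $i\ge L$, with the concavity of the logarithm. It follows that $\|w^2/\mathcal N\|_{400}\le C$.

From now on $\nabla$ acts on $(\zeta_i)_{i\ge0}$, and $\delta f=\langle\zeta,f\rangle-\operatorname{div}f$ is its adjoint. We have $\sum\theta_iv_i^2\lesssim w^2$ and $\theta_i|\lambda_i|\le w$, so $\|\nabla\mathcal N\|\lesssim w\sqrt{\mathcal N}$. Moreover,
\[
\delta\mathcal A=\frac{\delta(\theta p)}{\mathcal N}+\frac{4\sqrt s\sum_{i\ge2}\theta_i^2\lambda_ip_i^2}{\mathcal N^2},
\]
where $\delta(\theta p)$ is a centered quadratic polynomial with variance $O(w^2)$. Hence $\mathcal A$, $\nabla\mathcal A$ (in operator norm), $\delta\mathcal A$ and $\nabla\delta\mathcal A$ are all $O(1/w)$ in $L^{100}$.

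Let $\Psi=\mathcal E_0+\sum_{i\ge L}p_i\mathcal E_i$, which is affine in $\zeta$. By Lemma~\ref{kernel}, $\|\Psi\|_{3/2}+\|\nabla\Psi\|_2\lesssim\eps w$. We have $\partial_{\zeta_i}R_t=\sqrt s\,p_i$ and $\langle\mathcal A,\nabla R_t\rangle=\sqrt s$. So \eqref{path} equals
\begin{equation}\label{path2}
\frac1{2\sqrt s}\E[\phi'(R_t)H],\qquad H=\sum_{1\le i<L}\zeta_i\mathcal E_i+\delta(\Psi\mathcal A),
\end{equation}
and $\|H\|_{4/3}+\|\nabla H\|_{4/3}\lesssim\eps$.

\emph{Density bounds.}
We claim that
\begin{equation}\label{dens}
\E\big[\phi'(R_t)|H|^{5/4}\big]\lesssim\eps^{5/4}/\sqrt s,\qquad\E\phi'(R_0)\lesssim1 .
\end{equation}
If $w^2\ge1/2$, the first expectation equals $s^{-1/2}\E[\phi(R_t)\delta(|H|^{5/4}\mathcal A)]$, and H\"older's inequality applies. The second is bounded in the same way.

If $w^2<1/2$, then $v_1^2\ge1/(2L)$. The variable $H-\zeta_1\mathcal E_1$ does not depend on $(g,\zeta_1)$. It therefore suffices to show that
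\[
\E_{g,\zeta_1}\big[\phi'(R_t)(1+\zeta_1^2)\big]\lesssim(1+|\xi_1|)/\sqrt s .
\]
On $\{|p_1|\ge v_1/2\}$ this follows by changing the variable $\zeta_1$ to $R_t$ on at most two monotone branches. The indicator of the complement is at most $C|\lambda_1|(1+|\xi_1|)(1+|\zeta_1|)$. If $|\lambda_1|\le2\eps$, we conclude with $\phi'\le1/\eps$. Otherwise (iii) gives $\lambda_1>0$ and $\lambda_0\ge\lambda_1/6$. Polar coordinates then give
\[
\iint\phi'(R_t)\,dg\,d\zeta_1\le\frac\pi{\sqrt{s\lambda_0\lambda_1}}\lesssim\frac1{\lambda_1\sqrt s}.
\]
This proves \eqref{dens}.

\emph{Recursion.}
Let $\Delta=\sup_{t,x}|\E\phi(R_t)-\E\phi(R_0)|$. Since $\eps\phi'(y)\lesssim\phi(y+\eps)-\phi(y-\eps)$, the second bound in \eqref{dens} gives $\E\phi'(R_t)\lesssim1+\Delta/\eps$. Apply H\"older's inequality with the weight $\phi'(R_t)$ to \eqref{path2}. The result is
\[
\Delta\lesssim\eps(1+\Delta/\eps)^{1/5}\int_0^1s^{-9/10}ds,
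\]
so $\Delta\lesssim\eps$.

Let $R^*=U+Q(\zeta)+\sigma\zeta_0$. We have shown that the distribution functions of $U+F$ and $R^*$ differ by $O(\eps)$ after convolution with $N(0,2\eps^2)$. By \eqref{dens}, $\Pr(|R^*-x|\le\eps)\lesssim\eps$ for every $x$. The smoothing inequality now gives
\[
\dK(U+F,R^*)\le2\Delta+C\sup_x\Pr(|R^*-x|\le\eps)\lesssim\eps .\qquad\qed
\]

\begin{thebibliography}{99}\small
\bibitem{AY} H. Araki and S. Yamagami. An inequality for Hilbert--Schmidt norm. \emph{Comm. Math. Phys.} 81, 1981.
\bibitem{BS} Z. D. Bai and J. W. Silverstein. CLT for linear spectral statistics of large-dimensional sample covariance matrices. \emph{Ann. Probab.} 32, 2004.
\bibitem{Caf} L. A. Caffarelli. Monotonicity properties of optimal transportation and the FKG and related inequalities. \emph{Comm. Math. Phys.} 214, 2000.
\bibitem{Cha} S. Chatterjee. Fluctuations of eigenvalues and second order Poincar\'e inequalities. \emph{Probab. Theory Related Fields} 143, 2009.
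\bibitem{CD} Z. Chen and J. J. Dongarra. Condition numbers of Gaussian random matrices. \emph{SIAM J. Matrix Anal. Appl.} 27, 2005.
\bibitem{CLTZ} Z. Chen, J. Li, K. Tian and Y. Zhu. Sample-optimal estimation of the Fr\'echet Inception Distance. arXiv:2610.07114.
\bibitem{dBL} E. del Barrio and J.-M. Loubes. Central limit theorems for empirical transportation cost in general dimension. \emph{Ann. Probab.} 47, 2019.
\bibitem{Gel} M. Gelbrich. On a formula for the $L^2$ Wasserstein metric between measures on Euclidean and Hilbert spaces. \emph{Math. Nachr.} 147, 1990.
\bibitem{KL} V. Koltchinskii and K. Lounici. Concentration inequalities and moment bounds for sample covariance operators. \emph{Bernoulli} 23, 2017.
\bibitem{KSS} A. Kroshnin, V. Spokoiny and A. Suvorikova. Statistical inference for Bures--Wasserstein barycenters. \emph{Ann. Appl. Probab.} 31, 2021.
\bibitem{Minh} H. Q. Minh. Finite sample approximations of exact and entropic Wasserstein distances between covariance operators and Gaussian processes. arXiv:2104.12368.
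\bibitem{NP} I. Nourdin and G. Peccati. \emph{Normal Approximations with Malliavin Calculus}. Cambridge University Press, 2012.
\bibitem{NPR} I. Nourdin, G. Peccati and G. Reinert. Second order Poincar\'e inequalities and CLTs on Wiener space. \emph{J. Funct. Anal.} 257, 2009.
\bibitem{NPY} I. Nourdin, G. Peccati and X. Yang. Multivariate normal approximation on the Wiener space: new bounds in the convex distance. arXiv:2001.02188.
\bibitem{PMG} R. Pereira, X. Mestre and D. Gregoratti. Asymptotics of distances between sample covariance matrices. arXiv:2312.14584.
\bibitem{Pis} G. Pisier. Probabilistic methods in the geometry of Banach spaces. In \emph{Lecture Notes in Math.} 1206, Springer, 1986.
\bibitem{RMS} T. Rippl, A. Munk and A. Sturm. Limit laws of the empirical Wasserstein distance: Gaussian distributions. \emph{J. Multivariate Anal.} 151, 2016. arXiv:1507.04090.
\bibitem{SST} A. Sankar, D. A. Spielman and S.-H. Teng. Smoothed analysis of the condition numbers and growth factors of matrices. \emph{SIAM J. Matrix Anal. Appl.} 28, 2006.
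\bibitem{SP} L. V. Santoro and V. M. Panaretos. Large sample theory for Bures--Wasserstein barycentres. arXiv:2305.15592.
\bibitem{SY} M. Schulte and J. E. Yukich. Multivariate second order Poincar\'e inequalities for Poisson functionals. \emph{Electron. J. Probab.} 24, 2019.
\bibitem{TC} M. Tiomoko and R. Couillet. Random matrix-improved estimation of the Wasserstein distance between two centered Gaussian distributions. arXiv:1903.03447.
\bibitem{Ver} R. Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.
\bibitem{YZ} J. Yang and Y. Zhang. High-dimensional spectral limits for Gaussian KL-unbalanced optimal transport. arXiv:2608.26693.
\end{thebibliography}
\end{document}
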